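\documentclass[twocolumn,amsmath,amssymb,10pt]{revtex4-2}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Quantum solving of the Wheeler-DeWitt equation at a cost polylogarithmic in the cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gravitational constraint must be regularized before it can be put on a quantum computer. Spherical compactification of the phase space does this by replacing each degree of freedom with a spin $s$, and the flat phase space corresponds to $s\to\infty$. The existing variational method of solving the resulting Wheeler-DeWitt equation has no guarantee of convergence, and its cost grows as a power of $s$. So does the cost of general-purpose eigenstate filtering.

Here, we reduce the dependence on $s$ exponentially. For every constraint that is a polynomial of fixed degree in any number of spins, we implement the propagator with a number of gates polynomial in $\log s$, in the size of the constraint and in the logarithm of the inverse error, and nearly linear in the classical time. The construction rests on an exact, convergent expansion around the classical flow. At a cost polylogarithmic in $s$, it turns any regular point of the classical constraint surface into a state which satisfies the normalized quantum constraint to order $1/s$. This order is optimal in general. For the de Sitter model we prove gap and overlap bounds, and so prepare the exact kernel to any precision at polylogarithmic cost.
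\end{abstract}

\maketitle

\section{Introduction}

In canonical General Relativity the dynamics is encoded in constraints. For the minisuperspace models of quantum cosmology a single scalar constraint $C$ remains, and Dirac quantization turns it into the Wheeler-DeWitt (WDW) equation \cite{DeWitt}:
\begin{equation}
\hat C|\Psi\rangle=0 .
\end{equation}
Its solutions can be sought directly, or extracted from kinematical states by \emph{group averaging} \cite{ALMMT}, i.e. with the projector
\begin{equation}
\hat P=\lim_{T\to\infty}\frac1T\int_0^Tdt\,e^{-it\hat C}.
\label{P}
\end{equation}
If zero is not an eigenvalue, the kernel is replaced by a narrow spectral window \cite{Klauder}.

Czelusta and Mielczarek \cite{CM} proposed to solve the WDW equation on a quantum computer. Following Refs.~\cite{NFST,AMR}, they replace each canonical pair by a spin $s$. They store each spin in $2s$ qubits and minimize $\langle\hat C^2\rangle$ variationally. For the de Sitter model one evaluation of this cost function takes $O(s^6)$ circuits, and the method was demonstrated for $s=1,2$. Working with about $\log_2(2s+1)$ qubits per spin was left as an open problem. Later hybrid and variational treatments of quantum cosmology \cite{WangWu,Vakili} are likewise numerical demonstrations.

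General tools already give more. A spin can be encoded in binary \cite{Mathis}, the propagator can be implemented by qubitization \cite{LowChuang}, and $\hat P$ by polynomial filtering \cite{LinTong}. However, these methods take of the order of $s$ steps per unit of classical time, which is exponential in the size of the register.

This barrier has been passed in special cases. Iyer, Jain, Jordan and Somma \cite{IJJS} implemented rotations, i.e. generators \emph{linear} in the spin, at a cost polynomial in $\log s$, and applied them to the kicked top. Certain fermion-boson couplings can be fast-forwarded by an explicit diagonalization \cite{Apel}. Any Hamiltonian of one collective spin can be fast-forwarded in time, but at a cost polynomial in $s$ \cite{Gu}. For the semiclassical Schr\"odinger equation, where $\hbar$ plays the role of $1/s$, algorithms uniform in $\hbar$ have been given for expectation values \cite{JLL,BWF} and for mixed-state dynamics \cite{JinMa}. Equation~(\ref{P}) needs the full propagator of a non-linear operator, including its rapidly varying phase. We know of no earlier algorithm which provides it in general at a cost polynomial in $\log s$.

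In this article we give such an algorithm for all polynomial constraints and any number of degrees of freedom (Result 1). No integrability is assumed. We use it to solve a general constraint to order $1/s$ (Result 2), and the de Sitter constraint to any precision (Result 3).

Several ideas are borrowed. Moving coherent states along classical trajectories is the frozen Gaussian approximation of Heller \cite{Heller}, refined by Herman and Kluk \cite{HK}. Zalka \cite{Zalka04} proposed to implement a rotation by mapping a spin to a function on the sphere and moving that function with shears. Expanding around a large but easily implemented evolution is the interaction picture method of Low and Wiebe \cite{LowWiebe}. What we add is that the whole non-linear classical flow can serve as the easy part, and that the remainder can be implemented with a weight independent of $s$.

The article is organized as follows. Section~\ref{Compact} introduces the regularized constraints. The propagator is expanded in Sec.~\ref{Expansion} and turned into a circuit in Sec.~\ref{Circuit}. General constraints are solved in Sec.~\ref{Solving}, and the de Sitter model in Sec.~\ref{dS}. Costs are compared in Sec.~\ref{Complexity}, and Sec.~\ref{Summary} is a summary. Two appendices contain the discretization estimates.

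\section{Compact phase space regularization}
\label{Compact}

\subsection{Polynomial constraints}

We set $\hbar=1$. In the spherical regularization \cite{AMR,CM} the variables $q_j$ and $p_j$, $j=1,\dots,m$, are replaced by multiples of the spin components $\hat S^{(j)}_z$ and $\hat S^{(j)}_y$. The kinematical Hilbert space has dimension $\N=(2s+1)^m$. Rescaling does not change a kernel, so any self-adjoint polynomial constraint can be brought to the form
\begin{equation}
\hat c=\sum_\lambda c_\lambda\hat M_\lambda,\qquad\sum_\lambda|c_\lambda|\le1,
\label{c}
\end{equation}
where each $\hat M_\lambda$ is an ordered product of at most $D$ factors $\hat S^{(j)}_a/s$. Thus $\|\hat c\|\le1$. The classical constraint is obtained by replacing $\hat{\vec S}^{(j)}/s$ with unit vectors $\vec n_j$. The effective Planck constant is $1/s$, so evolution over a classical time $t$ is
\begin{equation}
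\hat U(t)=e^{-it\hat H},\qquad\hat H:=s\,\hat c .
\end{equation}

\subsection{de Sitter cosmological model}

The flat de Sitter model has $m=1$ and \cite{AMR}
\begin{equation}
\hat C=\tfrac13\big(\hat S_z\hat S_y^2+\hat S_y\hat S_z\hat S_y+\hat S_y^2\hat S_z\big)-\delta\,s(s+1)\hat S_z,
\label{CdS}
\end{equation}
where $\delta\in(0,1)$ is proportional to the cosmological constant. The operator $\hat c=\hat C/(4s^3)$ has the form (\ref{c}) with $D=3$.

\subsection{Qubit representation}

We store $|k\rangle:=|s,s_z=s-k\rangle$, $k=0,\dots,2s$, as a binary number on $\lceil\log_2(2s+1)\rceil$ qubits. For $m$ spins $k$ is a multi-index, $|k|=\sum_jk_j$, and $e_j$ is the $j$-th unit multi-index. A circuit \emph{block-encodes} an operator if that operator is its matrix element between all-zero states of the ancillas. Unused values $k_j>2s$ are flagged by an ancilla.

The degree $D$ is fixed. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\asymp$ depend only on $D$, unless stated otherwise. The input data are rational, with total bit length $\ell\ge m$. The symbol $\Q$ denotes a quantity bounded by a polynomial in
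\begin{equation}
\ell,\qquad\log(2s+1),\qquad\log(1/\epsilon),
\end{equation}
and in the logarithms of any other parameters in the same cost estimate. Here $\epsilon$ is the error in norm. We count one- and two-qubit gates, use no oracles, and perform classical computations reversibly \cite{Bennett}. For procedures repeated until a heralded success we quote the expected cost.

\subsection{Coherent states}

Let $\hat R(g)$ represent $g=(g_1,\dots,g_m)\in SU(2)^m$. In the coherent state $\hat R(g)|0\rangle$ the $j$-th spin points along a unit vector $\vec n_j$. We parametrize it by $u_j=(1-n_{jz})/2$ and the azimuth $2\pi\phi_j$. In the coordinates $x=(u_j,\phi_j)_j\in[0,1]^{2m}$ the normalized Liouville measure is $dx$.

Take one spin and put $n=2s$. If $g$ has first column $\chi=(\chi_0,\chi_1)$, then $u=|\chi_1|^2$, $2\pi\phi=\arg(\chi_1/\chi_0)$, and Wigner's formula reads
\begin{align}
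\hat R(g)|r\rangle&=e^{i(n-r)\arg\chi_0-ir\arg\chi_1}|x;r\rangle,\label{phase}\\
|x;r\rangle&:=\sum_ke^{2\pi ik\phi}d_{kr}(u)|k\rangle,
\end{align}
where
\begin{align}
d_{kr}(u)&=\sqrt{\tbinom nr\big/\tbinom nk}\;\sum_l(-1)^{r-l}\tbinom rl\tbinom{n-r}{k-l}\nonumber\\
&\quad\times u^{\frac{k+r}2-l}(1-u)^{\frac{n-k-r}2+l}.
\label{d}
\end{align}
For $m$ spins we take tensor products. Schur orthogonality gives, for every $r$,
\begin{equation}
\N\int dx\,|x;r\rangle\langle x;r|=\mathbb I .
\label{resolution}
\end{equation}

\section{Expansion around the classical flow}
\label{Expansion}

\subsection{Action of the constraint on a coherent state}

Conjugation by $\hat R(g)$ turns a factor $\hat S^{(j)}_a/s$ into
\begin{equation}
\big(\alpha\hat S^{(j)}_z+\zeta\hat S^{(j)}_++\bar\zeta\hat S^{(j)}_-\big)/s,
\end{equation}
where $|\alpha|\le1$ and $|\zeta|\le\frac12$. Both coefficients are quadratic in the entries of $g_j$, and each of the three terms has norm at most one. Therefore, $\hat R^\dagger\hat M_\lambda\hat R|0\rangle$ is a sum of at most $3^D$ contributions, which we call \emph{paths}. Each is a multiple of a single state $|r\rangle$ with $|r|\le D$.

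Recall that $\hat S_-|k\rangle=\sqrt{(k+1)(2s-k)}\,|k+1\rangle$. The first two factors $\bar\zeta\hat S_-/s$ along a path act on states with at most one excitation, so each contributes at most $s^{-1/2}$. Hence, a path has amplitude at most $s^{-1/2}$ if $|r|=1$, and at most $1/s$ if $|r|\ge2$. Collecting terms,
\begin{align}
\hat R^\dagger\hat H\hat R|0\rangle&=E(g)|0\rangle+\sqrt{2s}\sum_jw_j(g)|e_j\rangle\nonumber\\
&\quad+\sum_\pi\beta_\pi a_\pi(g)|r_\pi\rangle .
\label{split}
\end{align}
Here $\pi$ runs over the paths with $|r_\pi|\ge2$, and $\beta_\pi=|c_\lambda|$ for the corresponding monomial, so that
\begin{equation}
|a_\pi|\le1,\qquad\beta:=\sum_\pi\beta_\pi\le3^D .
\label{beta}
\end{equation}

The functions $E/s$, $w_j$ and $a_\pi$ are explicit polynomials of degree at most $2D$ in the entries of $g$. The absolute values of the coefficients sum to $O(1)$ for $E/s$ and for each $a_\pi$. For $w_j$ they sum to a number $\omega_j$, with $\sum_j\omega_j=O(1)$. A path returning to $|0\rangle$ which contains ladder operators has amplitude $O(1/s)$. Thus $E/s$ equals the classical constraint up to $O(1/s)$.

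The three terms of Eq.~(\ref{split}) have orders $s$, $\sqrt s$ and $1$. The first two can be absorbed into a phase and a classical motion.

\subsection{Classical flow}

Let $g(t)$ solve
\begin{equation}
\dot g_j=-i\,g_j\begin{pmatrix}0&\bar w_j(g)\\w_j(g)&0\end{pmatrix}.
\label{flow}
\end{equation}
This is the time-dependent variational principle for coherent states \cite{KS}.

In the frame defined by $g_j$, a small tilt $(n_x,n_y)$ of $\vec n_j$ adds $\sqrt{s/2}\,(n_x+in_y)|e_j\rangle$ to $|0\rangle$. It therefore changes $E$ by $2s(n_x\,\mathrm{Re}\,w_j+n_y\,\mathrm{Im}\,w_j)$. In the same frame, Eq.~(\ref{flow}) is a rotation with angular velocity $2(\mathrm{Re}\,w_j,\mathrm{Im}\,w_j,0)$. Consequently,
\begin{equation}
\dot{\vec n}_j=s^{-1}\,\nabla_jE\times\vec n_j .
\end{equation}
These are Hamilton's equations for $E/s$. Their flow, which we denote by $x\mapsto\Phi_t(x)$, preserves $E$ and the volume form $dx$.

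For $|\varphi_t\rangle:=\hat R(g(t))|0\rangle$, Eqs.~(\ref{split}) and (\ref{flow}) give the exact identity
\begin{equation}
\Big(\hat H-E-i\frac d{dt}\Big)|\varphi_t\rangle=\sum_\pi\beta_\pi a_\pi(g(t))\hat R(g(t))|r_\pi\rangle .
\label{residual}
\end{equation}

\subsection{Exact series for the propagator}

For each $x$, start the flow from the $g(0)$ with first columns $(\sqrt{1-u_j},e^{2\pi i\phi_j}\sqrt{u_j})$, so that $|\varphi_0\rangle=|x;0\rangle$. Define
\begin{align}
\hat A(t)&=\N\!\int\!dx\,e^{-itE}\hat R(g(t))|0\rangle\langle x;0|,\\
\hat B_\pi(t)&=\N\!\int\!dx\,e^{-itE}a_\pi(g(t))\hat R(g(t))|r_\pi\rangle\langle x;0|,
\end{align}
and $\hat B=\sum_\pi\beta_\pi\hat B_\pi$. By Eq.~(\ref{phase}), $\hat A$ and every $\hat B_\pi$ are \emph{transport operators}, by which we mean
\begin{equation}
\hat T=\N\int dx\,a(x)\,|\Phi_t(x);r\rangle\langle x;0|,\qquad|a|\le1 .
\label{T}
\end{equation}
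The Cauchy-Schwarz inequality, Eq.~(\ref{resolution}) and invariance of $dx$ give $\|\hat T\|\le1$. Hence $\|\hat B\|\le\beta$.

Equation~(\ref{resolution}) says that $\hat A(0)=\mathbb I$, and Eq.~(\ref{residual}) that $i\,d\hat A/dt=\hat H\hat A-\hat B$. The $t$-derivative of $\hat U(\tau-t)\hat A(t)$ is then $i\hat U(\tau-t)\hat B(t)$, so
\begin{equation}
\hat U(\tau)=\hat A(\tau)-i\int_0^\tau dt\,\hat U(\tau-t)\hat B(t).
\end{equation}
Iterating this equation for $0\le\tau\le3^{-D}/2$, we find
\begin{align}
\hat U(\tau)=\sum_{q=0}^{K-1}(-i)^q\!\int d^qt\;&\hat A\Big(\tau-\sum_it_i\Big)\hat B(t_q)\cdots\hat B(t_1)\nonumber\\
&+\hat{\mathcal E}_K,
\label{series}
\end{align}
where the integral is over $t_i\ge0$ with $\sum_it_i\le\tau$, and
\begin{equation}
\|\hat{\mathcal E}_K\|\le(\beta\tau)^K\le2^{-K}.
\end{equation}
The series converges at a rate independent of $s$ and $m$. No semiclassical approximation has been made.

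\section{Quantum circuit for the propagator}
\label{Circuit}

\subsection{Transport operators}

Let $0\le t\le1$ and $\Phi=\Phi_t$. With $F_{kr}(x):=\sqrt\N\langle x;r|k\rangle$ we have
\begin{equation}
\langle k|\hat T|k'\rangle=\int dx\,\overline{F_{kr}(\Phi(x))}\,a(x)\,F_{k'0}(x).
\label{Tkk}
\end{equation}
We put $x$ on a periodic grid of spacing $h$, where $\log(1/h)\le\Q$. The operator $\hat T$ is block-encoded in four steps.

First, the state is loaded into phase space by the map
\begin{equation}
\hat W_r|k\rangle=h^m\sum_xF_{kr}(x)|x\rangle
\label{W}
\end{equation}
with $r=0$. Appendix A gives a circuit of $\Q$ gates for every $|r|\le D$.

Second, an ancilla is rotated so that its $|0\rangle$ amplitude becomes $a(x)$.

Third, $x$ is replaced by $\Phi(x)$. Rounding $\Phi$ does not give a bijection of the grid, so we add a register $y$ in the uniform superposition over a small cube $Y=[-\sigma,\sigma)^{2m}$. We then apply
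\begin{align}
y&\mapsto x':=y+\Phi(x),\label{s1}\\
x&\mapsto z:=\Phi^{-1}(x')-x,\label{s2}\\
z&\mapsto y':=[\partial\Phi^{-1}(x')]^{-1}z.\label{s3}
\end{align}
The first two maps permute the grid however $\Phi^{\pm1}$ are rounded. The Jacobian matrix in the third has determinant one. It is therefore a product of shears, and these also remain permutations after rounding. To first order in $\sigma$ we have $y'=y$. The added register thus returns to its initial state, and its preparation can be undone.

Fourth, the inverse of the circuit for $\hat W_r$ is applied to the register $x'$.

Appendix B shows that this block-encodes $\hat T$ to error $\epsilon$, with unit normalization and $\Q$ gates. The labels $t$ and $\pi$ enter only through classical computations, so they may be held in control registers.

\subsection{Summing the series}

We replace the integrals in Eq.~(\ref{series}) by Riemann sums over $[0,\tau]^q$, and flag out the terms with $\sum_it_i>\tau$. The operators $\hat A$ and $\hat B_\pi$ are Lipschitz in $t$ with constant $O(s\N)$, so time registers of $\Q$ qubits suffice.

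This is a linear combination of products of at most $K=O(\log(1/\epsilon))$ transport operators. Its total weight is $\sum_q(\beta\tau)^q\le2$, which we pad to $2$ with a flagged term. The weights factorize over the registers $q$, $t_i$ and $\pi_i$, so the superposition with their square roots as amplitudes takes $\Q$ gates. We prepare it, apply the controlled block-encodings on separate ancillas together with the phase $(-i)^q$, and undo the preparation. The circuit block-encodes $\hat V/2$, where $\|\hat V-\hat U(\tau)\|=O(\epsilon)$.

One round of oblivious amplitude amplification \cite{BCCKS} uses such a circuit three times and block-encodes
\begin{equation}
\tfrac32\hat V-\tfrac12\hat V\hat V^\dagger\hat V=\hat U(\tau)+O(\epsilon).
\end{equation}
Since $\hat U(\tau)$ is unitary, the ancillas return to zero up to $O(\sqrt\epsilon)$ and can be reused. We divide a time $t$ into $O(1+|t|)$ such steps, invert the circuit if $t<0$, and rescale $\epsilon$. This proves our main result.

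\medskip
\noindent\textbf{Result 1.} \emph{For every constraint of the form (\ref{c}), every $s$ and every $t$, the operator $e^{-its\hat c}$ can be implemented to error $\epsilon$ in operator norm, global phase included, with $\Q$ qubits and}
\begin{equation}
(1+|t|)\,\Q
\end{equation}
\emph{gates. The same holds for its controlled version.}
\medskip

In particular, the choice $\hat c=\hat S_a/s$ recovers the rotations of Ref.~\cite{IJJS}. Applying them bit by bit, we can also rotate by Euler angles held in a register.

\section{Solving a constraint}
\label{Solving}

A coherent state on the classical constraint surface generically has $\|\hat c\,\varphi_0\|\asymp s^{-1/2}$. Postselecting it on a window of width $1/s$ would bring back a power of $s$. We avoid this by superposing coherent states along a trajectory, as in the construction of quasi-modes \cite{PU}, and erasing the time label with an internal clock, in the spirit of Ref.~\cite{PW}.

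\subsection{Averaging along a trajectory}

Take a point at which the classical constraint vanishes up to $O(1/s)$, so that $E=O(1)$. Let
\begin{equation}
v(t)^2:=\sum_j|\dot{\vec n}_j|^2=4\sum_j|w_j|^2
\end{equation}
along its trajectory. We call the point \emph{regular} if $v:=v(0)>0$. The first three time derivatives of $g_j$ are $O(\omega_j)$, and in particular $v=O(1)$. Put $\tau_0=\kappa_0v^2$ with a small constant $\kappa_0$. Then $v^2/2\le v(t)^2\le2v^2$ for $|t|\le\tau_0$. Define
\begin{equation}
|\Psi\rangle=\int_{-\tau_0}^{\tau_0}dt\,f(t)|\varphi_t\rangle,\qquad f(t)=1-|t|/\tau_0 .
\end{equation}

By Eq.~(\ref{flow}), the first column $\chi$ of $g_j$ obeys $\chi^\dagger\dot\chi=0$ and $\chi^\dagger\ddot\chi=-|w_j|^2$. Therefore,
\begin{equation}
\chi(t)^\dagger\chi(t+\Delta)=1-\tfrac12|w_j|^2\Delta^2+O(\omega_j|\Delta|^3).
\end{equation}
Raising this to the power $2s$ and multiplying over $j$ gives
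\begin{equation}
\langle\varphi_t|\varphi_{t+\Delta}\rangle=\exp\!\big[-\tfrac s4v(t)^2\Delta^2+O(s|\Delta|^3)\big].
\label{overlap}
\end{equation}
For $|\Delta|\le2\tau_0$ and small $\kappa_0$ the error term is at most $sv^2\Delta^2/16$.

The relative rotation $g_j(t)^{-1}g_j(t+\Delta)$ has $u=O(v^2\Delta^2)\le\frac12$. For such $u$, Eq.~(\ref{d}) gives $|d_{rr}(u)|\le(1+4su)^rd_{00}(u)$. For $|r|\le D$, the overlap of $\hat R(g(t))|r\rangle$ with $\hat R(g(t+\Delta))|r\rangle$ is thus
\begin{equation}
O\big((1+sv^2\Delta^2)^De^{-sv^2\Delta^2/16}\big).
\end{equation}
Integrating over both times, we obtain for any $|a(t)|\le1$
\begin{equation}
\Big\|\int_{-\tau_0}^{\tau_0}dt\,a(t)\hat R(g(t))|r\rangle\Big\|^2=O\Big(\frac{\tau_0}{v\sqrt s}\Big).
\label{upper}
\end{equation}

The real part of Eq.~(\ref{overlap}) is at least $e^{-sv^2\Delta^2/2}-O(s|\Delta|^3e^{-sv^2\Delta^2/16})$. If $sv^6$ exceeds a large constant, then $1/(v\sqrt s)\le\tau_0/4$, and
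\begin{equation}
\|\Psi\|^2\ge\Omega\Big(\frac{\tau_0}{v\sqrt s}\Big)-O\Big(\frac{\tau_0}{sv^4}\Big)=\Omega\Big(\frac{\tau_0}{v\sqrt s}\Big).
\label{lower}
\end{equation}
Now multiply Eq.~(\ref{residual}) by $f$ and integrate by parts. Since $|\dot f|=1/\tau_0$, Eqs.~(\ref{beta}), (\ref{upper}) and (\ref{lower}) give
\begin{equation}
\|(\hat H-E)\Psi\|=O(v^{-2})\,\|\Psi\| .
\label{quasi}
\end{equation}
If instead $sv^6=O(1)$, we simply take $\Psi=\varphi_0$. By Eq.~(\ref{split}) its residual is at most $v\sqrt{s/2}+\beta=O(v^{-2})$.

\subsection{Erasing the time register}

Since $v^2\le O(1)\max_j|\dot{\vec n}_j|$, some Cartesian component has $|\dot n_{ja}|=\Omega(v^2)$ at $t=0$. For small $\kappa_0$ this persists for $|t|\le\tau_0$. This component is our clock.

In the state $|\varphi_t\rangle$, the observable $\hat S^{(j)}_a$ is distributed as a sum of $2s$ independent variables $\pm\frac12$. By Hoeffding's inequality, $\hat S^{(j)}_a/s$ lies within $\sqrt{p/s}$ of $n_{ja}(t)$, except with probability $2e^{-p}$. Inverting the monotonic function $n_{ja}$, after clipping to its range, gives an estimate $t_{\rm est}$. With the same probability it lies within $\Delta_0\asymp v^{-2}\sqrt{p/s}$ of $t$.

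Using controlled rotations we prepare
\begin{equation}
\|f\|_2^{-1}\int dt\,f(t)\,|t\rangle|\varphi_t\rangle .
\end{equation}
Since $\|\dot\varphi_t\|=O(\sqrt s)$, a time grid of $\Q$ bits is sufficient. We coherently subtract $t_{\rm est}$, a function of $\hat S^{(j)}_a$, from the first register. We then project that register onto the uniform superposition over $[-\Delta_0,\Delta_0]$. What remains is
\begin{equation}
\frac{|\Psi\rangle}{\|f\|_2\sqrt{2\Delta_0}}+O(s^{1/4}e^{-p/2}).
\end{equation}
By Eq.~(\ref{lower}), the first term has squared norm $\Omega(v/\sqrt p)$. With $p=O(\log(s/v\epsilon))$, we obtain the normalized state $\Psi$ to error $\epsilon$ after $O(\sqrt p/v)$ attempts.

\subsection{Narrowing the window}

By Result 1, the $K$-th power of $e^{-i\hat c}$ costs only $(1+K/s)\Q$ gates. Let $0<\gamma\le1$. Phase estimation, repeated and followed by taking the median \cite{Kitaev}, therefore measures $\hat c$ to accuracy $\gamma/4s$, with failure probability at most $(\gamma/8s)^2$, using $\Q/\gamma$ gates.

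Let $c_0\in[-1,1]$ be the outcome. Averaged over outcomes, $\langle(\hat c-c_0)^2\rangle$ is at most $(\gamma/s)^2/8$. The average of $c_0^2$ is at most twice the initial $\langle\hat c^2\rangle$ plus $(\gamma/s)^2/4$. Taking $\epsilon\ll(\gamma/s)^2$ and using Eq.~(\ref{quasi}) and Markov's inequality, we arrive at the following.

\medskip
\noindent\textbf{Result 2.} \emph{Given any constraint (\ref{c}) and a regular point of its classical constraint surface, $\Q/v$ gates prepare a state with}
\begin{equation}
\langle\hat c^2\rangle^{1/2}=O\big(1/(sv^2)\big).
\end{equation}
\emph{A further $\Q/\gamma$ gates give, with probability at least $\frac12$, a number $c_0=O(1/(sv^2))$ and a state with $\langle(\hat c-c_0)^2\rangle^{1/2}\le\gamma/s$.}
\medskip

No gap or overlap is assumed. The order $1/s$ cannot be improved in general, and the shift $c_0$ cannot be dropped. Indeed, for $\hat c=\hat S_z/s$ and half-integer $s$, every state has $\langle\hat c^2\rangle^{1/2}\ge1/2s$. The shift is of the same order in $s$ as the ordering ambiguity of $\hat c$.

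\subsection{Group averaging}

An exact kernel is reached with the discrete version of Eq.~(\ref{P}):
\begin{equation}
\hat P_K=\frac1K\sum_{l=0}^{K-1}e^{-il\hat c}.
\end{equation}
For $K$ a power of two, it is block-encoded by Hadamard gates and controlled powers of $e^{-i\hat c}$. It equals one on the kernel. On an eigenvalue $c\ne0$ its modulus is at most $1/(K|\sin\frac c2|)\le\pi/(K|c|)$.

Suppose that a seed state, prepared with $\Q$ gates, has weight at least $p_0$ on the kernel and the rest on $|c|\ge\gamma/s$. Take the least $K\ge2\pi s/\gamma$. Each application of $\hat P_K$ at least halves the unwanted part, so $O(\log(1/p_0\epsilon))$ applications suffice. They all succeed with probability at least $p_0$. The normalized projection of the seed onto the kernel is thus prepared with
\begin{equation}
\Q/(\gamma p_0)
\label{filter}
\end{equation}
gates.

\section{The de Sitter case}
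\label{dS}

We now bound $\gamma$ and $p_0$ for the constraint (\ref{CdS}). We assume $s\ge3/[\delta(1-\delta)]$.

\subsection{The kernel}

The kernel was found recursively in the $\hat S_z$ basis in Ref.~\cite{AMR}. We use instead the eigenstates $|\mu\rangle_y$ of $\hat S_y$, $\mu=-s,\dots,s$. They are obtained from the standard basis by the rotation $z\to y\to x\to z$, which costs $\Q$ gates.

In this basis $\hat C$ is tridiagonal with zero diagonal. The \emph{bond} with midpoint $\xi$, joining the \emph{sites} $\xi\pm\frac12$, has the matrix element
\begin{equation}
b(\xi)=\tfrac12\sqrt{J^2-\xi^2}\,(\xi^2-\nu^2),
\end{equation}
where $J=s+\frac12$ and $\nu^2=\delta s(s+1)-\frac1{12}$. Our assumption implies $1<\nu\le s-1$. The WDW equation at a site $y$ reads
\begin{equation}
b(y-\tfrac12)\psi_{y-1}+b(y+\tfrac12)\psi_{y+1}=0 .
\label{rec}
\end{equation}
A chain with non-zero bonds therefore has no solution if its number of sites is even. If the number is odd it has exactly one, supported on every second site, ends included.

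Let $\xi_0$ be a bond nearest to $\nu$, and $\vartheta=|\xi_0-\nu|\le\frac12$. There are two cases.

(i) If $\vartheta=0$, the chain breaks at $\pm\xi_0$ into three pieces. Each odd piece carries one solution $\psi$, and these solutions are orthogonal. As the seed we take $|\mu_*\rangle_y$, where $\mu_*$ is an end of the piece next to a broken bond. (The same mechanism gives the three solutions known for $s=2$, $\delta=\frac7{18}$.)

(ii) If $\vartheta>0$, there is one solution $\psi$ for integer $s$, and none otherwise. Since $b$ is even, Eq.~(\ref{rec}) gives $\psi_{-\mu}=(-1)^s\psi_\mu$. Let $\mu_*\ge1$ be the end of the bond $\xi_0$ which lies in the support of $\psi$. As the seed we take $(|\mu_*\rangle_y+(-1)^s|{-\mu_*}\rangle_y)/\sqrt2$.

\subsection{Size of the amplitudes}

Let $\tilde b$ be $|b|$ with the factor $\vartheta$ replaced by $1$ on the bonds $\pm\xi_0$, and put
\begin{equation}
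\rho(\xi)=\sqrt{J^2-\xi^2}\,(1+|\xi-\nu|)(1+|\xi+\nu|).
\end{equation}
Then $\tilde b(\xi)\asymp\rho(\xi\pm\frac12)$. Moreover, for $|y|\le s-1$,
\begin{equation}
\ln\frac{\tilde b(y-\frac12)^2}{\tilde b(y+\frac12)^2}=\ln\frac{\rho(y-1)}{\rho(y+1)}+\sum_z\frac{O(1)}{(1+|y-z|)^2},
\label{telescope}
\end{equation}
where $z\in\{\pm\nu,\pm J\}$. To see this, compare the two logarithms root by root. For $|y-z|\ge2$, a root $z=\pm\nu$ contributes $-2/(y-z)+O(|y-z|^{-2})$ to each, and a root $z=\pm J$ half of that. For $|y-z|<2$, the factors belonging to $z$ lie between positive constants.

The errors in Eq.~(\ref{telescope}) sum to $O(1)$ over $y$, and the main terms telescope. With $\psi_{\mu_*}^2=1/\rho(\mu_*)$, Eq.~(\ref{rec}) therefore gives
\begin{equation}
\psi_\mu^2\asymp\frac{\kappa_\mu}{\rho(\mu)},\qquad
\mathcal W_y:=b(y\pm\tfrac12)^2\psi_{y\pm1}^2\asymp\kappa_y\rho(y).
\label{size}
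\end{equation}
Here $\mu$ is in the support, and $y$ lies between two sites of the support. In case (i), $\kappa=1$. In case (ii), $\kappa_\mu=1$ if $|\mu|$ is on the same side of $\xi_0$ as $\mu_*$, and $\kappa_\mu=\vartheta^2$ otherwise. The same rule defines $\kappa_y$.

We also need $\Sigma:=\sum_{\mu=-s}^s1/\rho(\mu)$. For $\mu\ge0$ we have $\rho(\mu)\ge\nu\sqrt{J(J-\mu)}\,(1+|\mu-\nu|)$. The sites with $J-\mu\ge(J-\nu)/2$ give a harmonic sum. The others have $|\mu-\nu|\ge(J-\nu)/2$, and the sum of $(J-\mu)^{-1/2}$ over them is $O(\sqrt{J-\nu})$. Hence
\begin{align}
\Sigma&=O\big(\ln s/\rho(\mu_*)\big),\label{Sigma}\\
\rho(\mu_*)&\asymp\nu\sqrt{J(J-\nu)}\asymp s^2\sqrt{\delta(1-\delta)}.\label{rhostar}
\end{align}
Since $\|\psi\|^2=O(\Sigma)$, the weight of the seed on $\psi$ is
\begin{equation}
p_0=\Omega(1/\ln s).
\label{p0}
\end{equation}

\subsection{The gap}

Let $\mathcal K$ be the space of vectors $\psi G$, with components $\psi_\mu G_\mu$. The function $G$ is arbitrary in case (i) and even in case (ii). This space contains $\psi$ and the seed. It is invariant under $\hat C^2$, which preserves each piece, each sublattice and the reflection parity.

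We use a weighted Hardy-type argument. By Eq.~(\ref{rec}),
\begin{equation}
\|\hat C\psi G\|^2=\sum_y\mathcal W_y|G_{y+1}-G_{y-1}|^2 .
\end{equation}
Take $\mu$ in the support, with $\mu\ge0$ in case (ii). Every $y$ between $\mu_*$ and $\mu$ has $\kappa_y\ge\kappa_\mu$. The Cauchy-Schwarz inequality over these $y$, together with Eq.~(\ref{size}), gives
\begin{align}
\psi_\mu^2|G_\mu-G_{\mu_*}|^2&\le\psi_\mu^2\Big(\sum_y\mathcal W_y^{-1}\Big)\|\hat C\psi G\|^2\nonumber\\
&=O\big(\Sigma/\rho(\mu)\big)\|\hat C\psi G\|^2 .
\end{align}
In case (ii) the final bound extends to $\mu<0$ by symmetry. Summing over $\mu$,
\begin{equation}
\|\psi G-G_{\mu_*}\psi\|=O(\Sigma)\,\|\hat C\psi G\| .
\end{equation}
If $\psi G$ is orthogonal to $\psi$, the left side is at least $\|\psi G\|$. Apart from its component along $\psi$, the seed is thus supported on eigenvalues of $\hat C$ of modulus $\Omega(1/\Sigma)$. For $\hat c=\hat C/(4s^3)$, Eqs.~(\ref{Sigma}) and (\ref{rhostar}) give
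\begin{equation}
\gamma=\Omega\big(\sqrt{\delta(1-\delta)}/\ln s\big).
\label{gamma}
\end{equation}
The bound does not depend on $\vartheta$. Near a degenerate value of $\delta$ the full operator has arbitrarily small non-zero eigenvalues, but the symmetric seed has no weight on them.

Inserting Eqs.~(\ref{p0}) and (\ref{gamma}) into Eq.~(\ref{filter}), we obtain the last result.

\medskip
\noindent\textbf{Result 3.} \emph{Let $\delta\in(0,1)$ and $s\ge3/[\delta(1-\delta)]$. The kernel of the de Sitter constraint, degenerate or not, has an orthonormal basis each vector of which can be prepared to error $\epsilon$ with}
\begin{equation}
\Q/\sqrt{\delta(1-\delta)}
\end{equation}
\emph{gates.}

\section{Computational complexity}
\label{Complexity}

Let us compare the methods for the de Sitter model at fixed $\delta$, allowing constants to depend on it. The variational method \cite{CM} uses $2s$ qubits and $O(s^6)$ circuits per evaluation, with no bound on the number of evaluations. Polynomial filtering \cite{LinTong}, supplied with our seed and with Eq.~(\ref{gamma}), uses a polynomial in $\hat C$ whose degree is $s$ times logarithmic factors. In Result 3 both the qubit count and the gate count are polynomial in $\log s$ and $\log(1/\epsilon)$.

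No choice of polynomial closes this gap. A polynomial of degree $K$ in $\hat C$ spreads the seed over at most $K$ sites in each direction. We have $\rho(\mu)\asymp s^2(1+||\mu|-\nu|)$ up to a distance $\Omega(s)$ from $\pm\nu$. By Eq.~(\ref{size}), the normalized solution then has weight $O(\ln(K+2)/\ln s)$ within distance $K$ of $\pm\mu_*$. Constant fidelity from this seed therefore requires $K=s^{\Omega(1)}$.

For a general constraint, qubitization \cite{LowChuang} makes of the order of $s|t|$ calls to a block-encoding of $\hat c$, which is optimal when $\hat c$ is a black box. Result 1 removes the factor $s$ by using the polynomial form of $\hat c$. Its cost is polynomial in $m$ as well, because only single classical trajectories are computed, in superposition.

There are limitations. The polynomials $\Q$ have not been optimized, the constants grow with $D$, and the arithmetic calls for a fault-tolerant computer. For $m>1$ the exact kernel may be empty, or separated by a gap much smaller than $1/s$. Result 2 still applies, but Eq.~(\ref{filter}) need not be efficient. Finally, our comparisons are between quantum algorithms. The de Sitter model itself can also be solved classically from Eq.~(\ref{rec}).

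\section{Summary}
\label{Summary}

We have shown that the regularized WDW equation can be treated at a cost polylogarithmic in the cut-off. For a polynomial constraint with $m$ degrees of freedom the procedure is the following:
\begin{enumerate}
\item Replace each canonical pair by a spin $s$, stored in binary, and normalize the constraint as in Eq.~(\ref{c}).
\item Read off the classical flow and the bounded remainder from Eq.~(\ref{split}).
\item Implement the transport operators by running the flow reversibly on a phase space register.
\item Sum the series (\ref{series}) to obtain the propagator.
\item Superpose coherent states along a classical solution and erase the time with an internal clock. For the de Sitter model use the seeds of Sec.~\ref{dS} instead.
\item Apply phase estimation or group averaging.
\end{enumerate}

The results are analytical, and no circuits have been run. They bring spins exponentially large in the number of qubits within reach of polynomial-size circuits, which is the regime needed to study the flat phase space limit. The extension to several non-commuting constraints, required for inhomogeneous gravity, remains open.

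\section*{Appendix A}

Here we construct the map (\ref{W}). It suffices to treat one spin, with $r\le D$. Controlled on $k$, we prepare a $u$ register with the wave function $\sqrt{n+1}\,d_{kr}(u)$. We then pad the $k$ register to $1/h$ levels and Fourier transform it into the $\phi$ register.

The preparation uses conditional rotations \cite{Zalka98,GR}. Given the integrals of a probability density over dyadic intervals, to $O(\log(1/h\epsilon))$ bits, this method prepares the square roots of the cell probabilities as amplitudes. We then attach the sign of $d_{kr}$ at the grid point. The sign is computable exactly, because the at most $D+1$ terms of Eq.~(\ref{d}) have rational ratios of short bit length.

With $u=\sin^2(\theta/2)$ we have $|\partial_\theta d_{kr}|\le s$ and $|\theta-\theta'|\le\pi|u-u'|^{1/2}$. The prepared state therefore differs from the sampled wave function by $O(s^{3/2}h^{1/2})$ in norm.

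It remains to compute the integrals. By Eq.~(\ref{d}), $(n+1)d_{kr}^2$ is a combination of at most $(D+1)^2$ beta densities
\begin{equation}
(n+1)\tbinom na u^a(1-u)^{n-a},\qquad|a-k|\le D .
\end{equation}
The coefficients are ratios of products of $O(D)$ integers not exceeding $n$. So it is enough to integrate one beta density to $p$ bits in time polynomial in $p$ and $\log n$.

Let $\mathcal L(u)=a\ln u+(n-a)\ln(1-u)$, shifted so that its maximum, at $u=a/n$, is zero. The beta density is at most $n+1$, so $\int_0^1e^{\mathcal L}du\ge1/(n+1)$. After increasing $p$ by $O(\log n)$, it suffices to integrate $e^{\mathcal L}$ over an interval to absolute error $O(2^{-p})$.

Discard the points within $2^{-p}$ of $0$ and $1$. As $\mathcal L$ is concave, bisection finds an interval on which $\mathcal L\ge-2p$ and outside which $\mathcal L\le-p$. Cut it into $O(p)$ pieces $[u_0-\varrho,u_0+\varrho]$ with $4\varrho\le\min(u_0,1-u_0)$. On each piece concavity gives $\varrho|\mathcal L'(u_0)|\le2p$. The inequality $-\ln(1-w)\ge w$ gives
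\begin{equation}
\varrho^2|\mathcal L''(u_0)|\le2\mathcal L(u_0)-\sum_\pm\mathcal L(u_0\pm\varrho)\le4p .
\end{equation}
For complex $|w|\le\frac12$ we have $|\ln(1+w)-w|\le|w|^2$. It follows that $|e^{\mathcal L}|\le e^{20p}$ on the complex disc of radius $2\varrho$ about $u_0$. By Cauchy's estimate, a Taylor polynomial of degree $O(p)$ approximates $e^{\mathcal L}$ on the piece to $2^{-p}$. Integrating these polynomials takes polynomial time.

\section*{Appendix B}

Here we bound the error of the transport circuit. Distances are measured in the maximum norm.

\emph{Regularity.} The vector field (\ref{flow}) and its first two derivatives are $O(1)$ on a complex neighborhood of $SU(2)^m$ of fixed size. Trajectories are thus analytic in discs of radius $\Omega(1)$ about real times. Hence $O(1)$ Taylor steps of order $O(p)$ compute $g(t)$, $|t|\le1$, to $p$ bits in polynomial time. By Gr\"onwall's inequality, the first two derivatives of $g(t)$ with respect to $g(0)$ are $O(1)$.

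Call $x$ \emph{good} if all coordinates of $x$ and $\Phi(x)$ lie in $[\eta,1-\eta]$. Since $\Phi$ preserves $dx$, the other points have measure at most $8m\eta$. Near good points the changes of coordinates have derivatives $\eta^{-O(1)}$. There is therefore a number
\begin{equation}
L=[m(2s+1)/\eta]^{O(1)},\qquad L\ge m(2s+1)/\eta,
\end{equation}
with the following property. On the balls of radius $1/L$ about a good $x$ and about $\Phi(x)$, it bounds the first two derivatives of $\Phi$ and $\Phi^{-1}$, respectively. It also bounds the Lipschitz constant of $a$ on the first ball, and of $F_{kr}/\sqrt\N$ on both. Everywhere, $|F_{kr}|\le\sqrt\N$.

On these balls we compute $\Phi^{\pm1}$ to accuracy $h$, and $a$ to accuracy $\eta$. Elsewhere the routines may return arbitrary values, subject to $|a|\le1$.

\emph{The shears.} We compute $[\partial\Phi^{-1}(x')]^{-1}$ by finite differences, round it, and divide one row by the determinant. The true determinant is one. A number of bits polynomial in $m$ and $\log L$ therefore gives a rational matrix $M$ with
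\begin{equation}
\det M=1,\quad\|M\|=O(L),\quad\|M\,\partial\Phi^{-1}(x')-\mathbb I\|\le\eta .
\end{equation}
Gaussian elimination writes $M$ as a product of $O(m^2)$ shears $z_i\mapsto z_i+\lambda z_j$. This uses the fact that signed row exchanges and the blocks $\mathrm{diag}(\lambda,1/\lambda)$ are products of $O(1)$ shears. Exact elimination over the rationals takes polynomial time \cite{Edmonds}.

We round each increment $\lambda z_j$ to the grid. Let $\Gamma\ge1$ bound the number of shears times the norm of any product of consecutive ones. Then $\log\Gamma$ is polynomial in $m$ and $\log L$, independently of $\sigma$ and $h$. The accumulated rounding error is $O(\Gamma h)$.

\emph{The permutation.} Choose powers of two
\begin{equation}
\sigma\asymp\eta/(L^2\Gamma),\qquad h=\sigma^2 .
\end{equation}
Apply Eqs.~(\ref{s1})--(\ref{s3}) to $y\in Y$ and to the grid point obtained by rounding a good $x$. Taylor's formula gives
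\begin{align}
x'&=\Phi(x)+O(\sigma),\\
z&=\partial\Phi^{-1}(x')\,y+O(L\sigma^2),\\
y'&=y+O(\eta\sigma+L^2\sigma^2+\Gamma h)=y+O(\eta\sigma).
\end{align}
Intermediate values of $z$ are $O(\Gamma L\sigma)\ll1$, so nothing wraps around the grid. Thus $y'\in Y$ for all but a fraction $O(m\eta)$ of the points $y\in Y$.

\emph{Matrix elements.} With the ideal maps (\ref{W}), the $(k,k')$ element of the encoded block is the average of
\begin{equation}
\overline{F_{kr}(x')}\;\mathbf 1[y'\in Y]\;a(x)\,F_{k'0}(x)
\end{equation}
over grid points $x$ and $y\in Y$. A uniform grid point is the rounding of a uniform point of the cube. Outside an event of probability $O(m\eta)$, the expression is within $O(\N\eta)$ of the integrand of Eq.~(\ref{Tkk}) at that point. Both are always bounded by $\N$.

Each matrix element therefore has error $O(m\N\eta)$, and the operator has error $O(m\N^2\eta)$. The loading circuits add $O(ms^{3/2}h^{1/2})=O(\eta)$. Taking $\eta$ to be a small multiple of $\epsilon/(m\N^2)$ gives total error $\epsilon$. Since $\log\N=m\log(2s+1)$, all registers and all computations have size $\Q$.

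\end{document}
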